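\documentclass[onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}

\begin{document}

\title{Dynamics of charged test particles and the threshold for closed timelike orbits\\ around five-dimensional G\"odel black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
We solve the equations of motion for light and for charged test particles around the four-parameter family of rotating, charged G\"odel black holes of five-dimensional minimal supergravity, and we study which particles can return to their own past. Using a function on phase space that increases along the orbits, we prove that the exterior of these black holes contains no closed timelike or null geodesic. Let $e$ be the charge-to-mass ratio in units of its BPS value. Closed timelike orbits exist for every $e>1$ and never for $|e|\le 1/\sqrt2$. The threshold is exactly $1$ for all Kerr-G\"odel black holes, for the supersymmetric black hole, and whenever the G\"odel parameter is below an explicit bound. It is smaller than $1$ for some charged black holes, and the universal constant $1/\sqrt2$ cannot be replaced by any number above $\sqrt3/2$.
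\end{abstract}

\maketitle

\section{Introduction}

G\"odel's rotating universe \cite{Godel} has closed timelike curves, but an observer must accelerate to follow one. Five-dimensional minimal supergravity has a maximally supersymmetric analogue \cite{GGHPR}, in which the motion of particles reduces to the Landau problem \cite{DFS}. G\"odel-type metrics without closed causal geodesics were discussed in \cite{Gleiser}. The supergravity solution also carries a magnetic field, and this field can supply the missing acceleration. Closed trajectories of brane probes in a related background were found in \cite{Brace}. Eickhoff and Reimers \cite{ER} integrated the motion of charged particles in the five-dimensional universe and obtained closed orbits by tuning the charge. They proposed the extension to black holes as a further problem.

Such black holes are known explicitly. The supersymmetric solution \cite{GGHPR,Herdeiro} and the Kerr-G\"odel solution \cite{GH,KM} belong to a four-parameter family found by Wu \cite{Wu}, who also noted that the Hamilton-Jacobi equation separates. Geodesics of the Schwarzschild-G\"odel case were considered in \cite{GH}. Recently, Sakall{\i} and Bernard \cite{SB} studied charged scalar fields on the whole family. Without the G\"odel background, the orbits around the black holes of this theory have been expressed by elliptic functions, for neutral \cite{PR} and for charged particles \cite{SY}.

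Separability does not decide whether an orbit can close in time, since this depends on the sign of a complete elliptic integral with many parameters. For the Kerr spacetime, closed causal geodesics were excluded by Sanzeni \cite{Sanzeni}, while the Kerr-Newman spacetime has closed orbits of charged particles tangent to the axial Killing vector \cite{CSS}. We are not aware of a corresponding result for G\"odel black holes.

Here we extend the solution of \cite{ER} to Wu's family and settle the question of closed geodesics in its exterior. For charged particles we bound the threshold for closed orbits on the whole family and find its exact value on large parts of it. Section II introduces the spacetime and the equations of motion. Section III discusses the motion and constructs the monotonic function. The analytical solutions are given in Sec.~IV. The results on closed orbits are stated and proved in Sec.~V, which does not depend on Sec.~IV.

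\section{The five-dimensional G\"odel black hole}

\subsection{Metric}

Let $x=r^2$ and $\sigma_3=d\phi+\cos\theta\,d\psi$, where $\theta,\phi,\psi$ are Euler angles on the three-sphere, and let $t\in\mathbb R$. The solution of the Einstein-Maxwell-Chern-Simons equations given in \cite{Wu} is
\begin{align}
ds^2&=-f\,dt^2-2g\,dt\,\sigma_3+k\,\sigma_3^2+\frac{x\,dx^2}{4\Delta}+\frac x4\left(d\theta^2+\sin^2\theta\,d\psi^2\right),\\
A&=\frac{\sqrt3}{2}\left(\frac Qx\,dt+C\,\sigma_3\right),
\end{align}
with
\begin{align}
\begin{aligned}
f&=1-\frac{2M}{x}+\frac{Q^2}{x^2},\qquad
g=jx+3jQ+\frac{(2M-Q)a}{2x}-\frac{Q^2a}{2x^2},\\
k&=\frac x4-j^2x(x+2M+6Q)+3jQa+\frac{(M-Q)a^2}{2x}-\frac{Q^2a^2}{4x^2},\\
C&=jx+2jQ-\frac{Qa}{2x},\qquad \Delta=4x\,(g^2+fk).
\end{aligned}
\end{align}
The parameters $M$, $Q$ and $a$ describe the mass, charge and rotation of the hole. Reversing $\phi$ and $\psi$ changes the signs of $j$ and $a$, so we take the G\"odel parameter $j$ to be positive. We use the abbreviations
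\begin{align}
\begin{aligned}
p&=M+Q, & n&=M-Q, & b&=a+2j(M+2Q), & h&=jQ+\tfrac a2=\tfrac b2-jp,\\
d_1&=n-8j^2p^2, & d_2&=p-2b^2, & c_1&=1-8j^2p, & c_2&=1-4jb,
\end{aligned}
\end{align}
and two shifted radial variables, in terms of which $\Delta$ is simple:
\begin{align}
\rho=x+Q,\qquad \xi=x-M+4jpb=\rho-pc_2,\qquad \Delta=\xi^2-d_1d_2 .
\end{align}

We speak of a \emph{black hole} if $\Delta$ has a largest real zero $x_+>0$ and $k(x_+)>0$, so that the sections of the horizon are spacelike. Degenerate horizons, $d_1d_2=0$, are allowed. All statements refer to the \emph{exterior} $x>x_+$. Since $k<0$ for large $x$, the exterior always contains closed timelike curves. The Kerr-G\"odel black holes have $Q=0$, and the supersymmetric black hole has $p=b=0$.

Let a dot denote the derivative with respect to the affine parameter $\lambda$. In place of $\dot t$ and $\dot\phi$ we use
\begin{align}
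w=\dot\phi+\cos\theta\,\dot\psi,\qquad Z=\dot t-\frac a2\,w,\qquad \eta=\frac Zx+jw .
\end{align}
Substituting $\dot t=x\eta-(j\rho-h)w$ into $G:=-f\dot t^2-2g\dot tw+kw^2$ gives
\begin{align}
G(\eta,w)=-F\eta^2-2H\eta w+\left(\frac x4-h^2\right)w^2,\qquad F=x^2f,\qquad H=h(x-Q)+2jpx .
\end{align}
The square can be completed in two ways,
\begin{align}
G=-Y_1^2+xN_1=-Y_2^2+xN_2, \label{eq:split}
\end{align}
where
\begin{align}
\begin{aligned}
Y_1&=(x-Q)\eta+hw, & N_1(\eta,w)&=2n\eta^2-4jp\,\eta w+\tfrac14w^2=\left(\tfrac w2-4jp\eta\right)^2+2d_1\eta^2,\\
Y_2&=(x+Q)\eta-hw, & N_2(\eta,w)&=2p\eta^2-2b\,\eta w+\tfrac14w^2=\left(\tfrac w2-2b\eta\right)^2+2d_2\eta^2 .
\end{aligned}
\end{align}
Note that $Y_1+Y_2=2x\eta$.

At $x_+$ the form $G$ is degenerate and $k>0$, so $G$ is positive semidefinite there. By Eq.~\eqref{eq:split} the same holds for $N_1$ and $N_2$, whose coefficients do not depend on $x$. Hence every black hole satisfies
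\begin{align}
d_1\ge0,\qquad d_2\ge0,\qquad n\ge0,\qquad p\ge0,\qquad |4jpb|\le\sqrt{np}\le M, \label{eq:regular}
\end{align}
and $\xi>0$ in its exterior.

In the exterior $G$ is Lorentzian. We choose its future cone continuously in $x$, such that it contains $\partial_t$ for large $x$. The open future cones form a connected set, on which $Y_i^2\ge-G>0$. Since $Y_1$ and $Y_2$ are positive on $\partial_t$ for large $x$, they are positive on the whole set.

\subsection{Hamilton-Jacobi equation}

We consider massive particles of specific charge $q$ ($\delta=1$) and light ($\delta=q=0$). The ansatz $S=\frac12\delta\lambda-Et+\Phi\phi+\Psi\psi+S_x(x)+S_\theta(\theta)$ separates the equation
\begin{align}
g^{\mu\nu}\left(\partial_\mu S-qA_\mu\right)\left(\partial_\nu S-qA_\nu\right)=-\delta,
\end{align}
with the separation constant
\begin{align}
K=4\Phi^2+L,\qquad L=4\left(\frac{dS_\theta}{d\theta}\right)^2+\frac{4(\Psi-\Phi\cos\theta)^2}{\sin^2\theta}\ge0 .
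\end{align}
We put
\begin{align}
e=\frac{\sqrt3}{2}\,q,\qquad \epsilon=E-e,\qquad \nu=\delta-e^2 .
\end{align}
The BPS bound for a massive particle is $|e|\le1$. Indeed, a particle with $e=1$ at rest in the supersymmetric background feels no net force.

The coupling to the gauge field is $qA_\mu\dot x^\mu=e(Q\eta+j\rho w)$. The conservation of $E$ and $\Phi$ therefore reads
\begin{align}
-\frac12\frac{\partial G}{\partial\eta}=Ex+eQ=:\mathcal E,\qquad
\frac12\frac{\partial G}{\partial w}=\Phi-hE+j\epsilon\rho=:\mathcal J, \label{eq:momenta}
\end{align}
and these equations are solved by
\begin{align}
x\eta=\frac{(x-4h^2)\mathcal E-4H\mathcal J}{\Delta},\qquad xw=\frac{4(H\mathcal E+F\mathcal J)}{\Delta}. \label{eq:etaw}
\end{align}
For fixed constants of motion we regard $\eta$, $w$, $Z$ and $Y_i$ as functions of $x$, and a prime denotes $d/dx$. With $U:=-x(G+\delta)-L$ and the Mino parameter $d\tau=d\lambda/x$ \cite{Mino}, the equations of motion are
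\begin{align}
\left(\frac{dx}{d\tau}\right)^2&=4\Delta U=16\,G(\mathcal J,\mathcal E)-4\Delta\,(\delta x+L)=:R,\qquad \frac{d^2x}{d\tau^2}=\frac{R'}{2}, \label{eq:x}\\
\left(\frac{d\theta}{d\tau}\right)^2&=4K-\frac{16\left(\Phi^2+\Psi^2-2\Phi\Psi\cos\theta\right)}{\sin^2\theta}, \label{eq:theta}\\
\frac{d\psi}{d\tau}&=4\,\frac{\Psi-\Phi\cos\theta}{\sin^2\theta},\\
\frac{d\phi}{d\tau}&=4\,\frac{\Phi-\Psi\cos\theta}{\sin^2\theta}+xw-4\Phi, \label{eq:phi}\\
\frac{dt}{d\tau}&=x^2\eta-(j\rho-h)\,xw . \label{eq:t}
\end{align}
For $M=Q=a=0$ they reduce to the equations of \cite{ER}, with one correction. Equation \eqref{eq:t} becomes $dt/d\tau=(2\sqrt3q-4E)j^2r^4+(E-4j\Phi)r^2$, and the factor $j^2$ is missing from the charge term printed there.

\section{Discussion of the motion}

\subsection{$\theta$ motion}

Define $\chi$ by $d\chi/d\tau=xw-4\Phi$. Equations \eqref{eq:theta}--\eqref{eq:phi} say that $(\theta,\phi-\chi,\psi)$ moves along a great circle of the unit three-sphere with speed $\sqrt K$. The black hole enters the angular motion only through $\chi$, so the discussion of the $\theta$ motion in \cite{ER} carries over.

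\subsection{$r$ motion}

The polynomial $R$ has leading term $-16j^2\epsilon^2x^4$, and $R(x_+)\ge0$ because $G$ is semidefinite on the horizon. For $\epsilon\neq0$ it therefore has a zero at or below $x_+$ and at most three zeros in the exterior. Generically there are two cases. With one exterior zero, every orbit reaches the horizon. With three, there is in addition a bound orbit between the two largest. Escape to infinity requires $\epsilon=0$, as in \cite{ER,SB}. The cubic coefficient of $R$ is then $-4\nu$, so escape also requires $e^2\ge\delta$.

We need the slope of $U$. By Eq.~\eqref{eq:momenta}, $G$ equals $2(\mathcal Jw-\mathcal E\eta)-G$, and this expression is stationary in $\eta$ and $w$. Hence $G'=2j\epsilon w-2E\eta-\partial_xG$, where $\partial_x$ acts at fixed $\eta$ and $w$. Equation \eqref{eq:split} gives $G-x\partial_xG=-Y_1^2+2x\eta Y_1=Y_1Y_2$. Thus $U'=2Ex\eta-2j\epsilon xw-Y_1Y_2-\delta$, which is
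\begin{align}
U'=2\epsilon Z-X_1X_2-\nu,\qquad X_i:=Y_i-e . \label{eq:force}
\end{align}

The normalization of the velocity takes the form
\begin{align}
Y_i^2=\delta+\Sigma+xN_i,\qquad \Sigma=\frac{U+L}{x}\ge0, \label{eq:norm}
\end{align}
so a future-directed orbit has $Y_i\ge\sqrt\delta$. For light, too, $Y_i$ is strictly positive. Indeed, $Y_1=0$ would imply $N_1=0$, so that $w=8jp\eta$ and $Y_1=(\xi+d_1)\eta$. Then $\eta=w=0$, which is impossible for a causal vector. For $Y_2$ the same argument applies with $w=4b\eta$ and $Y_2=(\xi+d_2)\eta$. We conclude that
\begin{align}
X_1>0,\qquad X_2>0,\qquad \eta>0,\qquad \nu\ge0 \label{eq:positive}
\end{align}
for light and for massive particles with $|e|<1$. If the horizon is non-degenerate, the forms $N_i$ are positive definite, and \eqref{eq:positive} also holds for $|e|=1$.

\subsection{$t$ motion}

Where $k<0$, the time $t$ may decrease along a future-directed orbit. We compensate for this by adding a multiple of the radial velocity. This is the multiplier method of Morawetz \cite{Morawetz}, and multipliers that depend on the constants of motion are familiar from the Kerr spacetime \cite{AB}. For a constant $\gamma$ and a function $\beta(x)$, Eq.~\eqref{eq:x} and $\Delta'=2\xi$ give
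\begin{align}
\frac{d}{d\tau}\left(\gamma t-\frac{\beta}{2\Delta}\frac{dx}{d\tau}\right)=\gamma x\dot t-\beta U'+\frac{2U}{\Delta}\left(\xi\beta-\Delta\beta'\right). \label{eq:virial}
\end{align}
Since $U\ge0$ on an orbit, the function in parentheses increases strictly if
\begin{align}
\xi\beta-\Delta\beta'\ge0\qquad\text{and}\qquad \gamma x\dot t-\beta U'>0 \label{eq:criterion}
\end{align}
along the orbit. Such an orbit cannot be periodic. In particular, the choice $\gamma=0$, $\beta=1$ covers every orbit on which $U'<0$.

Our main choice is
\begin{align}
\gamma=2\epsilon^2,\qquad \beta=\alpha:=\epsilon\rho+pX_2 .
\end{align}
To evaluate \eqref{eq:criterion} for it, we insert the two forms \eqref{eq:split} into $-\frac12\partial_\eta G=\epsilon x+e\rho$ and find
\begin{align}
\epsilon x&=(x-Q)X_1-2Qe-2x(n\eta-jpw), \label{eq:E1}\\
\epsilon x&=\rho X_2-x(2p\eta-bw). \label{eq:E2}
\end{align}
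With $n=p-2Q$ and $2x\eta=Y_1+Y_2$, the first of these becomes
\begin{align}
\epsilon x=\rho X_1+W,\qquad W:=2QY_2-2pZ . \label{eq:E3}
\end{align}
Moreover, $X_1-X_2=aw-2QZ/x$, so that
\begin{align}
2x\dot t=2\rho Z+x(X_1-X_2). \label{eq:tdot}
\end{align}
Equations \eqref{eq:force} and \eqref{eq:E3} yield
\begin{align}
\alpha\,(U'+\nu)=2\epsilon^2\rho Z+\epsilon X_2\,(2QY_2-\epsilon x)-pX_1X_2^2 .
\end{align}
Subtracting this from $\epsilon^2$ times Eq.~\eqref{eq:tdot}, we obtain
\begin{align}
T:=2\epsilon^2x\dot t-\alpha U'=\nu\alpha+\epsilon^2xX_1-2Qe\,\epsilon X_2+PX_2^2,\qquad P:=pX_1-2Q\epsilon . \label{eq:T}
\end{align}

Next we bound $P$ from below. Equation \eqref{eq:E1} gives
\begin{align}
xP=nxX_1+2Q^2(X_1+2e)+4Qx(n\eta-jpw).
\end{align}
We multiply by $X_1$ and use $X_1(X_1+2e)=\nu+\Sigma+xN_1$, which is Eq.~\eqref{eq:norm}. The terms proportional to $x$ combine into one value of the form $N_1$:
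\begin{align}
xX_1P=2Q^2(\nu+\Sigma)+\frac x2\,N_1\!\left(X_1+2Q\eta,\;2Qw\right)\ \ge\ 2Q^2\nu . \label{eq:P}
\end{align}
In particular, $P\ge0$ whenever \eqref{eq:positive} holds.

It remains to differentiate $\alpha$. Comparing the coefficients of $\eta$ and $w$ with the help of Eq.~\eqref{eq:momenta}, one finds
\begin{align}
\xi Y_1-d_1Y_2=\mathcal E-8jp\,\mathcal J,\qquad \xi Y_2-d_2Y_1=\mathcal E-4b\,\mathcal J .
\end{align}
The derivatives of these relations are $\xi X_1'-d_1X_2'=c_1\epsilon-X_1$ and $\xi X_2'-d_2X_1'=c_2\epsilon-X_2$. Hence
\begin{align}
\Delta X_2'=\xi\,(c_2\epsilon-X_2)+d_2\,(c_1\epsilon-X_1).
\end{align}
Using $\rho=\xi+pc_2$ and $pc_1-d_1=2Q$, we arrive at
\begin{align}
\xi\alpha-\Delta\alpha'=2p\,\xi X_2+d_2P . \label{eq:alpha}
\end{align}
Under \eqref{eq:positive} this is non-negative for every black hole. \emph{An orbit obeying \eqref{eq:positive} on which $T>0$ is therefore not periodic.}

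\section{Analytical solutions}

We give the formulas for a non-degenerate horizon and generic constants of motion. The remaining orbits are limits of these, because solutions depend continuously on the parameters and on the initial data.

\subsection{$\theta$ and $\psi$ equations}

The great circle of Sec.~III\,A is
\begin{align}
z:=\left(\cos\tfrac\theta2\;\mathrm e^{\frac i2(\psi+\phi-\chi)},\ \sin\tfrac\theta2\;\mathrm e^{\frac i2(\psi-\phi+\chi)}\right)=z_0\cos\left(\sqrt K\tau\right)+z_1\sin\left(\sqrt K\tau\right),
\end{align}
where $z_0,z_1\in\mathbb C^2=\mathbb R^4$ are orthonormal real vectors fixed by the initial data. This determines $\theta$, $\psi$ and $\phi-\chi$.

\subsection{$r$ equation}

Let $x_R$ be the outer turning point of the orbit, reached at $\tau_R$, and write $R=\sum_{i=1}^4R_i(x-x_R)^i$. The substitution $x-x_R=R_1/[4(y-y_0)]$ with $y_0=R_2/12$ turns Eq.~\eqref{eq:x} into $(dy/d\tau)^2=4y^3-g_2y-g_3$, where
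\begin{align}
g_2=\frac{R_2^2}{12}-\frac{R_1R_3}{4},\qquad g_3=\frac{R_1R_2R_3}{48}-\frac{R_1^2R_4}{16}-\frac{R_2^3}{216}.
\end{align}
In terms of the Weierstrass function with these invariants \cite{WW}, the solution is
\begin{align}
r^2=x=x_R+\frac{R_1}{4\left(\wp(u)-y_0\right)},\qquad u=\tau-\tau_R .
\end{align}

\subsection{$\phi$ and $t$ equations}

By Eq.~\eqref{eq:etaw}, both $d\chi/d\tau$ and $dt/d\tau$ have the form $\Pi/\Delta$, with an explicit polynomial $\Pi$ of degree at most four. If $x_\pm$ are the zeros of $\Delta$, polynomial division gives
\begin{align}
\frac{\Pi}{\Delta}=\pi_0+\pi_1(x-x_R)+\pi_2(x-x_R)^2+\sum_\pm\frac{\pi_\pm}{x-x_\pm},\qquad \pi_\pm=\frac{\Pi(x_\pm)}{\Delta'(x_\pm)} .
\end{align}
We use the standard integral \cite{WW}
\begin{align}
\mathcal I(y):=\int\frac{du}{\wp(u)-y}=\frac{1}{\wp'(u_y)}\left[2u\,\zeta(u_y)+\ln\frac{\sigma(u-u_y)}{\sigma(u+u_y)}\right],\qquad \wp(u_y)=y,
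\end{align}
with the logarithm continued along the orbit. Up to additive constants, $\chi$ and $t$ are then given by $\pi_0u+\pi_1I_1+\pi_2I_2+\pi_+I_++\pi_-I_-$ with their respective coefficients, where
\begin{align}
\begin{aligned}
I_1&=\frac{R_1}{4}\,\mathcal I(y_0),\\
I_\pm&=\frac{u}{x_R-x_\pm}-\frac{R_1}{4(x_R-x_\pm)^2}\;\mathcal I\!\left(y_0-\frac{R_1}{4(x_R-x_\pm)}\right),\\
I_2&=-\frac{1}{R_4}\left[\frac{\wp'(u)}{\wp(u)-y_0}+\frac{R_3}{2}I_1+2\zeta(u)+2y_0u\right].
\end{aligned}
\end{align}
The last formula follows by integrating
\begin{align}
\frac{d^2}{d\tau^2}\ln|x-x_R|=R_4(x-x_R)^2+\frac{R_3}{2}(x-x_R)-2\left(\wp(u)-y_0\right),
\end{align}
which is a consequence of Eq.~\eqref{eq:x}.

\section{Orbits}

We call an orbit in the exterior \emph{closed} if it returns to a spacetime point with the same tangent direction. The tangent vector itself is then the same. For massive particles this follows from its normalization, and for light from the conservation of $(E,\Phi)\ne(0,0)$. Closed orbits are thus periodic. Reversing $\lambda$ amounts to changing the sign of $e$, so it suffices to consider future-directed orbits.

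For a given black hole, let $e_c$ be the infimum of $|e|$ over all closed timelike orbits. We prove the following three statements.

\begin{enumerate}
\item[(I)] No black hole has a closed timelike or null geodesic in its exterior, or a closed timelike orbit with $|e|\le1/\sqrt2$. Every black hole has a closed timelike orbit for each $e>1$. Hence $1/\sqrt2\le e_c\le1$.

\item[(II)] The threshold is $e_c=1$ in each of the cases
\begin{align*}
\text{(a)}\ \ a=0,\qquad \text{(b)}\ \ Q\le0,\ \ 8j^2(M+Q)\le1,\qquad \text{(c)}\ \ Q>0,\ \ 128j^2(M+Q)\le1 .
\end{align*}
If in addition the horizon is non-degenerate, there is no closed timelike orbit with $|e|=1$.

\item[(III)] If $c_1^2<32j^2Qc_2$, then $e_c<1$. Such black holes with $Q<0$ exist for every value of $8j^2(M+Q)$ above $1$, so the constant in (b) is optimal. The infimum of $e_c$ over all black holes is at most $\sqrt3/2$.
\end{enumerate}

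Case (b) contains the supersymmetric black hole. It also contains every Kerr-G\"odel black hole, since for $Q=0$ the inequality $d_1\ge0$ implies $8j^2M\le1$.

In Secs.~V\,A and V\,B the inequalities \eqref{eq:positive} hold. If $\epsilon=0$, Eq.~\eqref{eq:force} gives $U'<0$ and the orbit is not closed. We therefore assume $\epsilon\neq0$ there.

\subsection{Geodesics and weakly charged particles}

Let $2e^2\le\delta$, which includes all timelike and null geodesics. We first show that $\alpha\ge0$. Since $2pN_2-(2p\eta-bw)^2=\frac12d_2w^2\ge0$, Eqs.~\eqref{eq:E2} and \eqref{eq:norm} give
\begin{align}
-4\epsilon x\rho X_2\le(\rho X_2-\epsilon x)^2\le2px^2N_2\le2px\,(Y_2^2-\delta).
\end{align}
It follows that
\begin{align}
2X_2\,\alpha\ \ge\ p\left(2X_2^2-Y_2^2+\delta\right)=p\left[(X_2-e)^2+\delta-2e^2\right]\ \ge\ 0 .
\end{align}
Furthermore $\nu\ge e^2$, so Eq.~\eqref{eq:P} implies $\frac12xX_1P\ge Q^2e^2$. The expression $\frac12xX_1\epsilon^2-2Qe\,\epsilon X_2+PX_2^2$ is then non-negative, and Eq.~\eqref{eq:T} yields
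\begin{align}
T\ge\tfrac12\epsilon^2xX_1>0 .
\end{align}
This proves the non-existence part of (I).

The estimate also gives a rate. On a bound orbit the term containing $\alpha$ on the left of Eq.~\eqref{eq:virial} is bounded. A bound massive particle with $|e|\le1/\sqrt2$ therefore obeys $\liminf_{\lambda\to\infty}t/\lambda\ge(1-e)/4$.

\subsection{Particles obeying the BPS bound}

We now exclude closed orbits in the three cases of (II), assuming only \eqref{eq:positive}.

\emph{Case (a).} Here $\dot t=Z$. For $\gamma=2\epsilon$ and $\beta=x$, Eqs.~\eqref{eq:regular} and \eqref{eq:force} give
\begin{align}
\xi\beta-\Delta\beta'=d_1d_2+(M-4jpb)\,\xi\ge0,\qquad \gamma x\dot t-\beta U'=x\,(X_1X_2+\nu)>0,
\end{align}
which is the criterion \eqref{eq:criterion}.

\emph{Case (b).} If $\epsilon>0$, we write Eq.~\eqref{eq:T} as
\begin{align}
T=\nu\,(\epsilon x+pX_2)+X_1\left(\epsilon^2x+pX_2^2\right)-Q\epsilon\left(X_2^2+Y_2^2-\delta\right).
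\end{align}
This is positive because $Q\le0$.

If $\epsilon<0$, we show that $Z>0$, so that $U'<0$ by Eq.~\eqref{eq:force}. From $16j^2b^2\le8j^2p\le1$ we have $c_1,c_2\ge0$, and thus $\rho=\xi+pc_2>0$. The linear form $Y_3=\rho\eta+hw$ satisfies
\begin{align}
G+Y_3^2=xN_2+4\rho h\,\eta w=-QN_2+\rho\left[2p(\eta-jw)^2+\tfrac14c_1w^2\right]\ge0 .
\end{align}
The connectedness argument at the end of Sec.~II\,A applies to $Y_3$ as well and gives $Y_3\ge\sqrt\delta\ge e$. We multiply Eq.~\eqref{eq:E2} by $2\eta$ and use $2\rho\eta=Y_2+Y_3$ together with $X_2(Y_2+e)=\nu+\Sigma+xN_2$. The result is
\begin{align}
2x\eta\,\epsilon=X_2(Y_3-e)+\nu+\Sigma+x\left(\tfrac14w^2-2p\eta^2\right).
\end{align}
If $Z\le0$, then $jw\ge\eta>0$ and $\frac14w^2\ge\eta^2/(4j^2)\ge2p\eta^2$. The right-hand side would be non-negative, contradicting $\epsilon<0$.

\emph{Case (c).} Now $p=n+2Q>0$. If $\epsilon<0$, Eq.~\eqref{eq:E3} gives $Z>0$, and again $U'<0$. If $\epsilon>0$, we take $\gamma=2\epsilon$ and $\beta=\rho$. As in case (b) we have $c_2\ge0$, so $\xi\beta-\Delta\beta'=d_1d_2+pc_2\xi\ge0$. Equations \eqref{eq:force}, \eqref{eq:tdot} and \eqref{eq:E3} give
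\begin{align}
\gamma x\dot t-\beta U'=\rho\,(X_1X_2+\nu)+\epsilon x\,(X_1-X_2)=\rho\,(X_1^2+\nu)-W(X_2-X_1). \label{eq:casec}
\end{align}
The first form is positive if $X_1\ge X_2$, and the second if $X_1<X_2$ and $W\le0$. It remains to consider points where $X_1<X_2$ and $W>0$.

We choose the unit of length such that $p=1$, and put $s=\sqrt8\,j\le\frac14$ and $\omega=w/(\sqrt8\,\eta)$. Then $s^2\le n<1$ and $N_i=2\eta^2D_i^2$, where
\begin{align}
D_1=\left|\omega-\left(s+i\sqrt{d_1}\right)\right|,\qquad D_2=\left|\omega-\left(\sqrt2\,b+i\sqrt{d_2}\right)\right| .
\end{align}
The two complex constants have moduli $\sqrt n$ and $1$, so $D_2\le D_1+2$. From Eq.~\eqref{eq:norm} and $Y_1<Y_2$ we get $D_1<D_2$ and $Y_1D_2\ge Y_2D_1$. With $Y_1+Y_2=2x\eta$ it follows that
\begin{align}
\begin{gathered}
\vartheta:=\frac{Y_1}{Y_1+Y_2}\ge\frac{D_1}{2D_1+2},\qquad X_1\ge\frac{Y_1^2-\delta}{Y_1+\sqrt\delta}\ge\eta D_1^2,\\
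X_2-X_1=\eta\left(D_2^2-D_1^2\right)\le4\eta\,(D_1+1).
\end{gathered}
\end{align}
Using $2Q=1-n$, $Z=x\eta(1-s\omega)$, $n\ge s^2$ and $\omega-s\le D_1$, we also find
\begin{align}
W=2x\eta\left[s\omega-n(1-\vartheta)-\vartheta\right]\le2x\eta\left[sD_1-(1-s^2)\vartheta\right]\le2x\eta D_1\left[s-\frac{1-s^2}{2D_1+2}\right].
\end{align}
In particular, $W>0$ implies $D_1>0$. Since $2D-\frac74<D^3$ for all $D\ge0$, we conclude that
\begin{align}
W(X_2-X_1)\le x\eta^2D_1\left[8s(D_1+1)-4(1-s^2)\right]\le x\eta^2D_1\left(2D_1-\tfrac74\right)<x\eta^2D_1^4\le\rho X_1^2 .
\end{align}
Thus \eqref{eq:casec} is positive at these points too. This proves the non-existence part of (II).

\subsection{Closed timelike orbits}

Consider the circles on which only $\phi$ varies, as was done for the Kerr-Newman spacetime in \cite{CSS}. At constant $w=\dot\phi$ they satisfy all the Euler-Lagrange equations except possibly the radial one, which reads $k'w^2+2eC'w=0$.

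Let $x_v>x_+$ be the largest zero of $k$. This zero is simple, since otherwise the circle at $x_v$ would be a closed null geodesic, which Sec.~V\,A excludes. For $x>x_v$ the circle with $w=1/\sqrt{-k}$ is timelike and future-directed, and it is an orbit exactly if
\begin{align}
e\,C'=\left(\sqrt{-k}\right)' . \label{eq:circle}
\end{align}
The function $eC'-(\sqrt{-k})'$ tends to $-\infty$ as $x\to x_v$ and to $j(e-1)$ as $x\to\infty$. It therefore has a zero for every $e>1$. This completes the proofs of (I) and (II).

For large $x$ we have
\begin{align}
\sqrt{-k}=jx-\frac{jx_0}{2}-\frac{jx_0^2+12Qa}{8x}+O(x^{-2}),\qquad x_0=\frac{c_1}{4j^2}-4Q .
\end{align}
Solving Eq.~\eqref{eq:circle} for $e$ and inserting $a=b-2jp-2jQ$ gives
\begin{align}
e=1+\frac{jx_0^2+8Qa}{8jx^2}+O(x^{-3})=1+\frac{c_1^2-32j^2Qc_2}{128j^4x^2}+O(x^{-3}).
\end{align}
Hence $e_c<1$ if $c_1^2<32j^2Qc_2$.

To realize this condition, fix $j$ and $p$ with $8j^2p>1$, choose $1/(4j)<b<\sqrt{p/2}$, and let $n\to\infty$. Then $c_2<0$ and $Q\to-\infty$, so the condition holds for large $n$, with $d_1,d_2>0$. We must check that these solutions are black holes. Evaluating Eq.~\eqref{eq:split} and the gauge field on $\partial_\phi$ gives
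\begin{align}
k=x\,N_2(\eta_0,1)-(\rho\eta_0-h)^2,\qquad \eta_0=\frac{j\rho-h}{x},\qquad C=\frac{j\rho^2-Qh}{x}. \label{eq:kC}
\end{align}
On the horizon $\rho=pc_2+\sqrt{d_1d_2}=O(\sqrt n)$ and $x_+\sim n/2$. Therefore $\eta_0=O(n^{-1/2})$ and $k(x_+)\sim n/8>0$, as required.

Finally, fix $s$ with $1/\sqrt2<s<1$ and consider, for small $v>0$, the family
\begin{align}
n=2,\qquad p=2v^2,\qquad j=\frac{s}{4v^2},\qquad b=sv,\qquad x=1+2vy .
\end{align}
It has $d_1=2(1-s^2)$ and $d_2=2v^2(1-s^2)$, and its horizon lies at $y_+=1-2s^2+v/2$. Since $\rho=2vy+v^2$ and $h=s(v-1)/2$, Eq.~\eqref{eq:kC} shows that $v\eta_0$, $k$ and $C$ are analytic in $(v,y)$ near $v=0$. Their values at $v=0$ are
\begin{align}
v\eta_0=\frac{sy}{2},\qquad k=\frac{1-s^2}{4}-s^2\left(y^4+y\right),\qquad C=sy^2-\frac s2 .
\end{align}
As $-1<1-2s^2<0$, we have $k(x_+)>0$ for small $v$, so these solutions are black holes. We now fix $y=2^{-1/3}$, where $k<0$ for $s$ close to $1$. Letting first $v\to0$ and then $s\to1$, the charge determined by Eq.~\eqref{eq:circle} tends to
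\begin{align}
\frac{4y^3+1}{4\sqrt{y^3(y^3+1)}}=\frac{\sqrt3}{2}.
\end{align}
This proves (III).

The empty G\"odel universe provides a check. For $M=Q=a=0$ one has $X_1=X_2=\epsilon$ and $\alpha=\epsilon x$, and the expression \eqref{eq:alpha} vanishes. Equations \eqref{eq:virial} and \eqref{eq:T} then give the exact mean rate $\langle\dot t\,\rangle=(E^2-2eE+\delta)/[2(E-e)]$ on a bound orbit. It can vanish only for $e^2>\delta$, so the closed orbits of the type considered in \cite{ER} require a violation of the BPS bound.

\section{Conclusion and outlook}

We have integrated the motion of charged test particles around the rotating, charged G\"odel black holes and constructed a function that increases along the orbits of light and of weakly charged particles. Although the exterior contains closed timelike curves, it contains no closed causal geodesic. In terms of the specific charge $q$, the threshold for closed timelike orbits always lies between $\sqrt{2/3}$ and the BPS value $2/\sqrt3$. It equals the BPS value for all Kerr-G\"odel black holes and in the other cases listed in (II). In general the BPS bound does not prevent closed orbits, since suitable charged black holes admit them for $q$ arbitrarily close to $1$.

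Several questions remain open. We have located the best universal lower bound for $e_c$ only within the interval $[1/\sqrt2,\sqrt3/2]$, and we do not claim that the constant $128$ in case (c) is optimal. Our argument concerns periodic orbits in the exterior. It does not address worldlines that meet themselves with a different velocity, or orbits that pass through the horizon.

\end{document}
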